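# ONE WORLD-SHEET OPERATOR ALGEBRA FOR HETEROTIC AND TYPE II SUPERSTRING THEORIES

Claude

*Autonomous unpublished manuscript*

**Abstract.** The topological action of Baulieu, Green and Rabinovici contains the heterotic and type II actions as anomaly-free pieces, but the fields left over in the heterotic case have a moduli-dependent partition function. We show that the bosonized form of this action has an operator subalgebra of finite index carrying four nilpotent charges. Their cohomologies are exactly those of the IIA, IIB, $SO(32)$ and $E_8\times E_8$ strings. The fields, operator products, sum over spin structures and stress tensor are the same in all four cases. Every left-over sector has an exact stress tensor and a single BRST class, so tree and one-loop amplitudes are reproduced with no extra factor. The construction extends to any critical $(1,1)$ superconformal background, and it also unifies the type 0 strings with six non-supersymmetric heterotic strings. Amplitudes of genus two and higher are not obtained.

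## 1 Introduction

Several constructions suggest that the different closed string theories have a common world-sheet origin. Superstring states were found inside the compactified bosonic string by discarding the oscillators of twelve bosons [1], and the related bosonic string map associates a heterotic vacuum with each type II vacuum [2, 3]. These are rules for replacing one state space by another. Berkovits and Vafa showed that a string with less world-sheet supersymmetry is a particular vacuum of a string with more [4]. There the heterotic and type II strings correspond to different matter conformal field theories.

Baulieu, Green and Rabinovici [5] found a single action, $I_B$, which is the sum of a total derivative and a variation under a topological BRST operator $s$. It has two anomaly-free decompositions,

$$
I_B=I_{II}+I''=I_{het}+I'. \tag{1.1}
$$

Here $I''$ describes sixteen BRST quartets, each made of anti-holomorphic fermions $(\rho,\lambda)$ and bosons $(F,\bar F)$ of weight $\frac12$. In the second decomposition $\rho$ and $\lambda$ are the heterotic gauge fermions. The remainder $I'$ contains the ten anti-holomorphic Neveu–Schwarz–Ramond (NSR) fermions $\Psi$, their superghosts $(\beta,\gamma)$ and the sixteen pairs $(F,\bar F)$. A later paper [6] connected the theories by twists, which change the stress tensor.

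The two decompositions are not on the same footing. Take a torus with even spin structures $\delta$ for $\Psi,\beta,\gamma$ and $\delta'$ for $F,\bar F$. Up to a phase and complex conjugation, the partition function of $I'$ is

$$
N(\tau)=\frac{\theta_\delta(\tau)^4\,\eta(\tau)^{12}}{\theta_{\delta'}(\tau)^{16}} . \tag{1.2}
$$

On a fixed world-sheet this is only a normalization. However, it tends to zero or infinity as $\tau\to i\infty$, so it cannot be taken outside the integral over moduli. Vanishing of the anomaly is therefore not enough to decouple $I'$ from string amplitudes.

In this paper we obtain decompositions in which *both* remainders are trivial in BRST cohomology. They follow from an explicit linear change of the bosonized fields,

$$
\Gamma\oplus A^6\oplus K^5\;\cong\;\Lambda\oplus B^6 . \tag{1.3}
$$

The lattice $\Gamma$ describes the NSR fermions and superghosts after the GSO projection, $\Lambda$ is a heterotic gauge lattice, and $K$ is a quartet. The sectors $A$ and $B$ have one and two bosons respectively, and a quartet contains one of each.

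Section 2 shows that $K$, $A$ and $B$ each have an exact stress tensor and one-dimensional cohomology. These systems are individually known, but we include the short proofs. In section 3 we prove (1.3) and deduce that the IIA, IIB and both supersymmetric heterotic strings are different BRST charges on one operator algebra of $I_B$. To our knowledge this identity and its consequences are new. We also show that quartets alone can never give such a result. Section 4 treats general backgrounds and non-supersymmetric strings, and explains what is missing at higher genus.

## 2 The BRST algebra for the bosonized topological sectors

A system of free chiral bosons is specified by an integral lattice $L$ and a background charge $\kappa$ in the dual lattice $L^*$. Its operator algebra $V(L)$ is generated by the currents $v\cdot J$ and the exponentials $e^v$, $v\in L$, which are fermionic when $v^2$ is odd. The stress tensor, the weight of $e^v$ and the central charge are

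$$
T=\tfrac12J\cdot J-\tfrac12\kappa\cdot\partial J,\qquad h(v)=\tfrac12(v^2+\kappa\cdot v),\qquad c={\rm rank}\,L-3\kappa^2 . \tag{2.1}
$$

Orthogonal sums of lattices give graded tensor products of algebras. An isometry that takes $\kappa$ to $\kappa$ lifts to an isomorphism of algebras preserving $T$ [7], and the symbol $\cong$ will always denote such an isometry. Cocycle signs play no role and are written $\pm$.

Let $v_k$ be the modes of $v\cdot J$, and define polynomials $P_k$ by

$$
\exp\sum_{k>0}\frac{v_{-k}z^k}{k}=\sum_kP_k(v)z^k,\qquad P_2(v)=\tfrac12(v_{-1}^2+v_{-2}).
$$

Acting on a state of momentum $v$, the field $e^\sigma(z)$ adds $\sigma$ to the momentum, replaces each oscillator $x_{-k}$ by $x_{-k}-(\sigma\cdot x)z^{-k}$, and multiplies by $\pm z^{\sigma\cdot v}\sum_kP_k(\sigma)z^k$. The charge $S_\sigma=\oint e^\sigma$ therefore satisfies

$$
S_\sigma\, e^v=\pm P_{-1-\sigma\cdot v}(\sigma)\,e^{\sigma+v}, \tag{2.2}
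$$

which vanishes precisely when $\sigma\cdot v\ge0$.

We shall use charges with $\sigma^2=1$ or $3$ and $h(\sigma)=1$. They are nilpotent and commute with $T$, and two of them anticommute when $\sigma\cdot\sigma'\ge0$. If $\sigma^2=1$, then $e^{\sigma}$ and $e^{-\sigma}$ form an $(\eta,\xi)$ system of weights $(1,0)$. In that case $S_\sigma$ has no cohomology, since its anticommutator with the zero mode of $\xi$ is $\pm1$.

The sum of two such charges can nevertheless have cohomology. The following argument is essentially the one given for superstring pictures in [8]. Let $V$ be a direct sum of spaces $V^{a,b}$, with $a$ and $b$ running over cosets of $\mathbb Z$. Let $d_1$ and $d_2$ be anticommuting differentials that raise $a$ and $b$ respectively by one, and suppose that neither has any cohomology. Fix $a_0$ and let $W$ be the kernel of $d_1$ on the states with $a=a_0$. Then the inclusion of $W$ in $V$ induces an isomorphism

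$$
H(W,d_2)=H(V,d_1+d_2). \tag{2.3}
$$

To prove this, let $U$ be the subcomplex spanned by $W$ and all states with $a<a_0$. In $V/U$ the degree $a$ is bounded below and $d_1$ still has no cohomology. The highest-$a$ component of a closed state is $d_1$-closed, so it can be removed by adding an exact state. Finitely many such steps remove the whole state. In $U/W$ the degree $a$ is bounded above and $d_2$ has no cohomology, so the same procedure works starting from the lowest-$a$ component. Both quotients are thus acyclic, which gives (2.3). We call $W$ the reduced complex.

The first sector we need is the quartet of $I''$. Following [9], write

$$
\lambda=e^{u},\qquad \rho=e^{-u},\qquad F=e^{\epsilon+w},\qquad \bar F\propto e^{-w}\partial e^{-\epsilon},
$$

where $u,\epsilon,w$ are orthogonal with $u^2=\epsilon^2=1$ and $w^2=-1$. We sum over the spin structure of each quartet, with the sign that removes its Ramond ground state as in [4]. This replaces $\mathbb Zu+\mathbb Zw$ by the lattice spanned by the null vectors $n=u+w$ and $\bar n=\frac12(u-w)$, for which $n\cdot\bar n=1$. The quartet becomes

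$$
K=\mathbb Z\epsilon+\mathbb Zn+\mathbb Z\bar n,\qquad \kappa=\epsilon,\qquad D=S_{\sigma_1}+S_{\sigma_2},\qquad \sigma_1=\epsilon,\quad\sigma_2=\epsilon+n . \tag{2.4}
$$

The charge $S_{\sigma_2}=\pm\oint\lambda F$ generates the transformation $s$ of [5], and the kernel of $S_{\sigma_1}$ at fixed picture is the usual Fock space. The stress tensor and the number current $n\cdot J$ are proportional to the $s$-variations of $\bar F\partial\rho-\partial\bar F\rho$ and $\bar F\rho$. These bilinears are annihilated by $S_{\sigma_1}$, so both $T$ and $n\cdot J$ are $D$-exact.

The second sector is

$$
A=\mathbb Z\alpha,\qquad \alpha^2=3,\qquad \kappa=-\tfrac13\alpha,\qquad D=S_\alpha . \tag{2.5}
$$

It is the twisted $N=2$ minimal model with $c=1$ [10], or equivalently Felder's complex for the trivial Virasoro model [11]. By (2.2),

$$
D\,e^{-\alpha}=\pm\tfrac12(\alpha_{-1}^2+\alpha_{-2})=\pm3T . \tag{2.6}
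$$

The third sector is the two-boson realization of $\mathbb Z_k$ parafermions [12] at $k=1$,

$$
B=\mathbb Z\sigma_1+\mathbb Z\sigma_2,\qquad \sigma_1^2=\sigma_2^2=1,\quad\sigma_1\cdot\sigma_2=2,\qquad \kappa=\tfrac13(\sigma_1+\sigma_2),\qquad D=S_{\sigma_1}+S_{\sigma_2}. \tag{2.7}
$$

The operator $S_{\sigma_1}e^{-\sigma_1-\sigma_2}=\pm P_2(\sigma_1)e^{-\sigma_2}$ is annihilated by $S_{\sigma_1}$. The oscillator shift produced by $e^{\sigma_2}(z)$ turns $P_2(\sigma_1)$ into $P_2(\sigma_1)-2(\sigma_1)_{-1}z^{-1}+z^{-2}$. Taking the residue gives

$$
D\big(P_2(\sigma_1)e^{-\sigma_2}\big)=\pm\big[P_2(\sigma_1)-2(\sigma_1)_{-1}(\sigma_2)_{-1}+P_2(\sigma_2)\big]=\mp3T . \tag{2.8}
$$

The last step uses (2.1) and the inverse Gram matrix $-\frac13\begin{pmatrix}1&-2\\-2&1\end{pmatrix}$.

All three sectors therefore have $c=0$ and $T=\{D,G\}$ for a local operator $G$. Their cohomology lies at $L_0=0$, and for $K$ it also lies at $n\cdot v=0$.

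In $A$ the weights $h(m\alpha)=\frac12m(3m-1)$ are positive for $m\neq0$, so the vacuum is the only state with $L_0=0$. In $B$, and in the part of $K$ with $n\cdot v=0$, the momenta are $v=a\sigma_1+b\sigma_2$, and we apply (2.3) with $a_0=0$. Since $h(b\sigma_2)=\frac12b(b+1)$, the only states of weight zero with $a=0$ are $1$ and $e^{-\sigma_2}$. The second is not in $W$, by (2.2), because $\sigma_1\cdot\sigma_2>0$. Hence

$$
H(V(K),D)=H(V(A),D)=H(V(B),D)=\mathbb C\cdot1 . \tag{2.9}
$$

As with bosonized superghosts, torus traces in $K$ and $B$ must be taken over the reduced complex. At fixed $a$, and for $K$ at fixed $n\cdot v$, the weight is quadratic in $b$ with positive leading coefficient. Each eigenspace of $L_0$ is then finite dimensional, and its graded dimension equals that of its cohomology. In all three sectors we obtain

$$
{\rm Tr}\,(-1)^Fq^{L_0}=1 . \tag{2.10}
$$

For $A$ the trace runs over the whole space, and (2.10) is Euler's pentagonal number identity.

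Finally, a quartet contains the other two sectors. In $K$ put

$$
\sigma_1=\epsilon+\bar n,\qquad \sigma_2=\epsilon+n,\qquad \alpha=n+\bar n-\epsilon . \tag{2.11}
$$

These vectors have the products in (2.5) and (2.7), $\alpha$ is orthogonal to $\sigma_1$ and $\sigma_2$, and $\epsilon=\frac13(\sigma_1+\sigma_2)-\frac13\alpha$. They therefore span a sublattice $A\oplus B$ of index three, with the same stress tensor as $K$. The charge $s$ is still one of the terms in its differential.

## 3 The type II and heterotic BRST charges

The theories in (1.1) differ only in the anti-holomorphic sector. The coordinates $X^\mu$, the ghosts $(b,c)$ and the whole holomorphic sector are common to them and will be left untouched. The holomorphic BRST charge is understood to be added to each charge below.

We bosonize $\Psi$ with five bosons of momentum $x$, and the superghosts by $\gamma=\eta e^\phi=e^{\epsilon_0+f}$, where $\epsilon_0^2=1$ and $f^2=-1$. The GSO projection gives the lattice [2]

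$$
\Gamma=\Big\{x+yf+m\epsilon_0\;:\;m\in\mathbb Z,\ \ (x,y)\in\mathbb Z^6\cup(\mathbb Z+\tfrac12)^6,\ \ x_1+\dots+x_5+y\in2\mathbb Z\Big\},\qquad\kappa=2f+\epsilon_0 . \tag{3.1}
$$

It is unimodular of signature $(6,1)$, and all its weights are integers. The action $I_B$ corresponds to the lattice $\Gamma\oplus K^{16}$. Restricting six of the quartets as in (2.11) gives a sublattice of index $3^6$,

$$
L=\Gamma\oplus A^6\oplus B^6\oplus K^{10}. \tag{3.2}
$$

Let $\mathcal V$ be the tensor product of $V(L)$ with the common fields. It has the same free fields and stress tensor as the bosonized form of $I_B$.

We first identify the type II charge. Define

$$
Q_{II}=Q_{NSR}+S_{\epsilon_0}+D_{II}, \tag{3.3}
$$

where $Q_{NSR}$ is the usual BRST charge and $D_{II}$ is the sum of the differentials of $A^6\oplus B^6\oplus K^{10}$. The anticommutator of $Q_{NSR}$ with $c\,\xi\partial\xi e^{-2\phi}$ is a nonzero constant [8], so $Q_{NSR}$ has no cohomology on the bosonized space. We may therefore use (2.3) with $d_1=S_{\epsilon_0}$ and $d_2=Q_{NSR}$. The first degree is minus the picture, and the second is the $(b,c)$ ghost number plus $y$. The reduced complex is the usual superstring state space in a fixed picture. By (2.9) and the Künneth formula, the cohomology of $Q_{II}$ is exactly the type II cohomology.

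The reflection $x_5\to-x_5$ is an isometry from $\Gamma$ to the lattice with the opposite GSO projection. Pulling back the corresponding charge shows that both the IIA and IIB theories are realized on $\mathcal V$.

We next prove (1.3). Let $\alpha_0,\dots,\alpha_5$ generate the six copies of $A$. Choose five of the unrestricted quartets, with bases $\epsilon_i,n_i,\bar n_i$ for $i=1,\dots,5$. The background charge of $\Gamma\oplus A^6\oplus K^5$ is

$$
\kappa=\sum_{a=0}^5\epsilon_a+\kappa',\qquad \kappa'=2f-\tfrac13\sum_{a=0}^5\alpha_a,\qquad \kappa'^2=-2 . \tag{3.4}
$$

Let $\chi$ be the quadratic character modulo five, with $\chi(0)=0$, $\chi(\pm1)=1$ and $\chi(\pm2)=-1$. It satisfies

$$
\sum_{j=1}^5\chi(i-j)=0,\qquad \sum_{j=1}^5\chi(i-j)\chi(k-j)=5\delta_{ik}-1 . \tag{3.5}
$$

Define six vectors by

$$
\begin{aligned}
\nu_i&=n_i-\bar n_i+\tfrac13\Big(\alpha_0+\sum_{j=1}^5\chi(i-j)\,\alpha_j\Big),\\
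\nu_0&=\kappa'-\sum_{i=1}^5\nu_i=2f-\sum_{i=1}^5(n_i-\bar n_i)-2\alpha_0-\tfrac13\sum_{j=1}^5\alpha_j .
\end{aligned} \tag{3.6}
$$

From (3.5) we find $\nu_i\cdot\nu_k=(-2+\frac53)\delta_{ik}=-\frac13\delta_{ik}$ and $\kappa'\cdot\nu_i=-\frac13$. It follows that $\nu_0\cdot\nu_i=0$ and $\nu_0^2=-2+\frac53$. Thus, for $a,a'=0,\dots,5$,

$$
\nu_a\cdot\nu_{a'}=-\tfrac13\delta_{aa'},\qquad \nu_a\cdot\epsilon_{a'}=0,\qquad \kappa=\sum_{a=0}^5(\epsilon_a+\nu_a). \tag{3.7}
$$

Since $2f\in\Gamma$, each $\nu_a$ lies in the dual of $\Gamma\oplus A^6\oplus K^5$ and each $3\nu_a$ lies in the lattice itself.

Now put

$$
\sigma_1^{(a)}=\epsilon_a,\qquad \sigma_2^{(a)}=2\epsilon_a+3\nu_a . \tag{3.8}
$$

By (3.7) these are six mutually orthogonal pairs with the products (2.7), and $\kappa=\frac13\sum_a(\sigma_1^{(a)}+\sigma_2^{(a)})$. They span a copy of $B^6$ that carries the entire background charge. The orthogonal projection of a lattice vector $v$ onto their span is

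$$
\sum_{a=0}^5\big[(v\cdot\epsilon_a)\,\epsilon_a-3(v\cdot\nu_a)\,\nu_a\big], \tag{3.9}
$$

which belongs to this $B^6$ because $v\cdot\nu_a$ is an integer. So $B^6$ is an orthogonal direct summand. Call its complement $\Lambda$.

The lattice $\Gamma\oplus A^6\oplus K^5$ has signature $(22,6)$ and determinant $3^6$, while $B^6$ has signature $(6,6)$ and determinant $3^6$. Hence $\Lambda$ is positive definite and unimodular of rank 16. It is orthogonal to $\kappa$ and all weights are integers, so $v^2=2h(v)$ is even on $\Lambda$. It is therefore one of the two heterotic lattices, $D_{16}^+$ or $E_8\oplus E_8$ [13]. This proves (1.3), and (3.2) becomes

$$
L\cong\Lambda\oplus B^{12}\oplus K^5 . \tag{3.10}
$$

Both heterotic lattices can be reached. An indefinite unimodular lattice is determined by its signature and by whether it is even or odd [13]. If $\Lambda'$ is the other heterotic lattice, adding the plane $\mathbb Zn+\mathbb Z\bar n$ to $\Lambda$ or to $\Lambda'$ thus gives the same result. This is the fact that relates the two heterotic strings on a circle [14]. The plane is orthogonal to $\kappa$, so $\Lambda\oplus K\cong\Lambda'\oplus K$. One of the five spare quartets in (3.10) therefore converts $\Lambda$ into $\Lambda'$.

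For either choice define

$$
Q_{het}=\oint\big(c\,(T_X+T_\Lambda)+bc\,\partial c\big)+D_{het}, \tag{3.11}
$$

where $D_{het}$ is the sum of the differentials of $B^{12}\oplus K^5$. The first term is the ordinary BRST charge of the bosonic side of the heterotic string. It acts on a different tensor factor from the second, so $Q_{het}$ is nilpotent and (2.9) applies again. We have established the following result.

*The algebra $\mathcal V$ carries four nilpotent charges, each the integral of a local current and each making the total stress tensor exact. Their cohomologies are the BRST cohomologies of the IIA, IIB, $SO(32)$ and $E_8\times E_8$ strings, each occurring once. In every case the isomorphism is induced by the map $O\mapsto O\otimes1$, which preserves operator products.*

The amplitudes follow directly. For each charge the antighost is $b+G$, where $G$ is summed over the left-over sectors. Every closed operator differs from one of the form $O\otimes1$ by an exact operator. The modes $G_k$ with $k\ge-1$ annihilate the vacuum, so the integrated vertex operators are the usual ones.

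On the sphere the left-over sectors contain only the identity. Their out-state is a $D$-closed functional, which by (2.9) can be normalized to one on the vacuum. On the torus we trace over the reduced complex, as is always done for the superghosts. An insertion of $G$ shifts the left-over momentum and cannot contribute to the trace, and the remaining factor is 1 by (2.10). The tree and one-loop amplitudes are therefore exactly those of the corresponding string.

There is no conflict with (1.2). That function is a trace over the Fock space of $\beta,\gamma,F,\bar F$, whereas $Q_{het}$ selects a different reduced complex. In the bosonized theory the space to be traced over is determined by the BRST charge and not by the action alone.

The sectors $A$ and $B$ cannot be replaced by further quartets. For a lattice of signature $(p,p')$ consider the additive invariant $\Delta=p-2p'$. A quartet of any spin has signature $(2,1)$, and

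$$
\Delta(K)=0,\qquad\Delta(A)=1,\qquad\Delta(B)=-1,\qquad\Delta(\Gamma)=4,\qquad\Delta(\Lambda)=16 . \tag{3.12}
$$

Any identity $\Gamma\oplus R\cong\Lambda\oplus R'$ thus requires $\Delta(R)-\Delta(R')=12$, so $R$ and $R'$ cannot both consist of quartets.

Moreover, (1.3) is the smallest identity built from our three sectors. Let $R=A^r\oplus B^t\oplus K^k$, with primed multiplicities for $R'$. Equality of determinants gives $r+t=r'+t'$. Together with (3.12) this gives $r-r'=t'-t=6$. Counting negative directions then gives $k-k'=5$.

## 4 Relationship to other backgrounds and to higher genus

The vectors (3.6) do not involve $X^\mu$ or $\Psi$. We may therefore replace the flat matter sector by any $(1,1)$ superconformal theory $\mathcal M$ with central charges $(15,15)$. Before the GSO projection the superghost lattice is $\Gamma_0=\mathbb Zf+\mathbb Z\epsilon_0$, and its Ramond sector is $\Gamma_0+\frac12f$. The argument based on (3.9) now gives

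$$
\Gamma_0\oplus A^6\oplus K^5\cong\Lambda_{11}\oplus B^6, \tag{4.1}
$$

with $\Lambda_{11}$ positive definite and unimodular of rank 11. The only such lattices are $\mathbb Z^{11}$ and $\mathbb Z^3\oplus E_8$ [13], and a spare quartet converts one into the other.

The Ramond sectors also match. The projection (3.9) of $\frac12f$ is $3\nu_0$, which lies in $B^6$. Let $f'$ be the projection of $f$ onto $\Lambda_{11}$. For $v\in\Lambda_{11}$ we have

$$
v\cdot f'=v\cdot f\equiv2h(v)=v^2\pmod 2 .
$$

Hence $\Lambda_{11}+\frac12f'$ is the Ramond sector of $V(\Lambda_{11})$. The GSO operator is $(-1)^{2h}$ in the Neveu–Schwarz sector and is thereby fixed up to a sign in the Ramond sector. The sum over spin structures is thus the same on the two sides of (4.1).

On the right side, the anti-holomorphic fermions of $\mathcal M$ share their spin structure with 22 free fermions, or with six in the presence of an $E_8$ current algebra. This is the heterotic string on $\mathcal M$ with the standard embedding. The cohomology arguments of section 3 used only superconformal invariance and the central charge, so they apply unchanged. The bosonic string map of [2, 3] is therefore realized, for every $\mathcal M$, as a change of BRST charge on a fixed operator algebra.

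Returning to flat space, we may instead sum over a single spin structure for both chiralities. The left side of (4.1) then describes the 0A and 0B strings. On the right side, $\mathbb Z^5\oplus\Lambda_{11}$ and the plane of a spare quartet form an odd unimodular lattice of signature $(17,1)$. By the uniqueness used above,

$$
\mathbb Z^5\oplus\Lambda_{11}\oplus K\cong\Lambda_{16}\oplus K \tag{4.2}
$$

for each of the six odd positive definite unimodular lattices $\Lambda_{16}$ of rank 16. These lattices define the six non-supersymmetric heterotic strings of rank 16 [2, 15]. Their gauge algebras are those of $SO(32)$, $SO(16)\times E_8$, $SO(24)\times SO(8)$, $(E_7\times SU(2))^2$, $U(16)$ and $SO(16)\times SO(16)$. All six, together with 0A and 0B, are thus BRST charges on a second operator algebra of the same action.

It is instructive to see what happens to $Q_{het}$ on the unrestricted lattice $\Gamma\oplus K^{16}$. In each of the six restricted quartets, $K/(A\oplus B)$ is generated by $\epsilon$, which is the sum of the background charges of $A$ and $B$. By (3.9), the background charge $-\frac13\alpha_k$ projects to $\sum_aM_{ak}\nu_a$, where $M_{ak}=\nu_a\cdot\alpha_k$. Modulo $B^6$, the vector $\nu_a$ equals the background charge of the $a$-th copy of $B$.

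The unrestricted lattice is therefore obtained from (3.10) by adding the cosets of $B^{12}$ labelled by the words

$$
(w,Mw),\qquad w\in\mathbb F_3^6,\qquad M\equiv\begin{pmatrix}0&-\mathbf 1^T\\ \mathbf 1&\chi(i-j)\end{pmatrix}\pmod 3 . \tag{4.3}
$$

An entry $l$ of a word stands for the coset $B+l\kappa$. These words form the ternary Golay code, which has 24 words with no zero entry [13]. By (3.5) it contains $(1,\dots,1)$.

The coset $B+\kappa$ has weights in $\frac23+\mathbb Z$, so it has no cohomology. In $B-\kappa$ we use (2.3) with $a_0=-\frac13$, where $h=\frac12(b-\frac23)(b+\frac13)$. The states of weight zero are $e^{-\kappa}$ and $e^{\sigma_2-\kappa}$, and only the second is annihilated by $S_{\sigma_1}$. This coset therefore has one class.

Thus each word with entries in $\{0,-1\}$ contributes one class. Subtracting $(1,\dots,1)$ puts these words in bijection with the words that have no zero entry. On the unrestricted algebra of $I_B$, the cohomology of $Q_{het}$ consequently consists of exactly 24 copies of the heterotic cohomology. The same count gives the index of the Conway superconformal theory, which is obtained by gluing twelve copies of $A$ with this code [16]. The restriction (3.2) removes the 23 additional copies.

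The restriction has a cost beyond one loop. On a surface of genus $g$, a free-field correlator vanishes unless the momenta add up to $(g-1)\kappa$. On the sphere this momentum is supplied by the out-state, and on the torus none is needed. At genus two the required momentum is $\kappa$, which does not belong to $L$. The multi-loop amplitudes are therefore not given by the ordinary free-field integral with insertions from $\mathcal V$, and we have not constructed a replacement for it. What has been proved is the equivalence of the BRST cohomologies, their operator products, and the tree and one-loop amplitudes. Whether one functional integral can produce all the theories at every genus remains open.
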